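\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ProbOne}{Problem 1}
\newtheorem*{ProbTwo}{Problem 2}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathcal A}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\red}{\rightsquigarrow}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title[Wedderburn decompositions of twisted group algebras]{Wedderburn decompositions of twisted group algebras: nilpotent groups and the sharpness of Higgs' conjecture}
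\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional complex semisimple algebra has a simple group grading exactly when it is isomorphic to a twisted group algebra. We determine, up to a common matrix factor, all the algebras that arise in this way from nilpotent groups. For $p$-groups the only constraints are the evident ones: the degrees of the simple summands and the total dimension are powers of $p$. We also construct, for every $k\geq2$, a twisted group algebra with $k$ simple summands of which only two are isomorphic. Thus Higgs' conjecture on equal projective degrees cannot be strengthened for any $k$, and the finiteness theorem of Jaikin-Zapirain, Moret\'o and Craven on multiplicities of character degrees has no projective counterpart. The proofs rest on a method for prescribing Mackey's obstruction classes. Over an elementary abelian $2$-group we show that obstructions of $2$-power order can be prescribed freely.
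\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $G$ be a finite group and let $f\in H^2(G,\C^*)$. The {\it twisted group algebra} $\C^fG$ has a basis $\{u_g\}_{g\in G}$ with $u_gu_h=f(g,h)u_{gh}$, where we write $f$ also for a representing cocycle. It is semisimple, and so is of the form
\begin{equation}\label{AW}
A=M_{d_1}(\C)\oplus\cdots\oplus M_{d_k}(\C).
\end{equation}
We call $d_1,\dots,d_k$ the {\it degrees} of $A$. For $A=\C^fG$ they are the dimensions of the irreducible $f$-projective representations of $G$. When $k=1$, the class $f$ is {\it non-degenerate} and $G$ is {\it of central type}.

A grading is {\it simple} if it has no proper nonzero graded ideal. By a theorem of Y.A. Bahturin, S.K. Sehgal and M.V. Zaicev \cite[Theorem 3]{BSZ}, a finite-dimensional complex algebra with a simple group grading is isomorphic to $M_s(\C^fG)$ for a finite subgroup $G$ of the grading group. On this basis Y. Ginosar and O. Schnabel \cite[Theorem C]{GS} parametrized the maximal connected gradings of \eqref{AW}, which govern its intrinsic fundamental group. Their parameters are the ways of writing $\chi_A(z)=\sum_id_i^{-z}$ in terms of the corresponding functions of twisted group algebras. To make this description explicit one must solve the following problem.

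\begin{ProbOne}
Which algebras \eqref{AW} are twisted group algebras?
\end{ProbOne}

This is the projective version of the first problem on R. Brauer's list \cite{Brauer}. Since $M_t(\C)$ is a twisted group algebra of $C_t\times C_t$, the class of algebras in question is closed under $A\mapsto M_t(A)$. We study it up to this operation, that is, we ask for the ratios of the degrees together with their exact multiplicities.

The known results point to considerable rigidity. R.B. Howlett and I.M. Isaacs \cite{HI} showed that $k=1$ forces $G$ to be solvable. R.J. Higgs \cite[Theorem A]{Higgs88} showed that $k=2$ forces $d_1=d_2$, and he later examined the degree patterns of $2$-groups \cite{Higgs00}. For ordinary group algebras, Isaacs \cite{Isaacs} realized every finite set of powers of $p$ containing $1$ as the degree set of a $p$-group. The multiplicities, however, cannot be chosen freely. By the work of A. Jaikin-Zapirain \cite{Jaikin}, A. Moret\'o \cite{Moreto} and D. Craven \cite{Craven}, the order of a finite group is bounded in terms of the largest multiplicity of its character degrees.

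\begin{example}\label{example}
The algebra
$$\C^4\oplus M_2(\C)^3\oplus M_4(\C)^3\oplus\cdots\oplus M_{2^{n-1}}(\C)^3$$
has dimension $4^n$. For $n=1$ it is the group algebra of $C_2\times C_2$, and for $n=2$ it is that of the dihedral group of order $16$. By the theorem just quoted, it is a group algebra for only finitely many $n$.
\end{example}

Our first result says that for twisted $p$-groups there are no hidden constraints at all.

\begin{ThmA}
Let $p$ be a prime, and let $A$ be a semisimple complex algebra whose dimension and degrees are powers of $p$. Then there exist a finite $p$-group $G$, a class $f\in H^2(G,\C^*)$ and an integer $t$ such that
$$\C^fG\cong M_t(A).$$
\end{ThmA}

In the language of ordinary characters, let $d_1,\dots,d_k$ be powers of $p$ such that $\sum d_i^2$ is a power of $p$. Then some $p$-group has a central character over which the irreducible degrees, with multiplicities, are $td_1,\dots,td_k$. Theorem A is proven in \S\ref{proofA}. It settles Problem 1 for nilpotent groups, up to the matrix factor.

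\begin{CorB}
The following are equivalent for an algebra \eqref{AW}.
\begin{enumerate}
\item Some $M_t(A)$ has a simple grading by a nilpotent group.
\item Some $M_t(A)$ is a twisted group algebra of a finite nilpotent group.
\item $A\cong\bigotimes_pA_p$ over finitely many primes $p$, where the dimension and the degrees of $A_p$ are powers of $p$.
\end{enumerate}
\end{CorB}

Condition (3) says that $\chi_A(z)$ has an Euler product whose factor at $p$ takes a $p$-power value at $z=-2$. The factor $t$ can be neither omitted nor bounded (Remark \ref{unbounded}).

We turn to arbitrary finite groups. Higgs \cite{Higgs98} conjectured that if $k\geq2$, then two of the degrees of $\C^fG$ are equal. Ginosar and Schnabel \cite[\S4.5]{GS} showed that this is equivalent to the following statement: if the degrees of \eqref{AW} are distinct, then its simple summands are graded ideals in every grading. For ordinary group algebras the number of coincidences among the degrees tends to infinity with $k$, which suggests that the conjecture might be the first case of a much stronger statement.

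\begin{ProbTwo}
Is the number of simple summands of a twisted group algebra bounded in terms of the largest multiplicity of a degree? How many distinct degrees can there be among $k$ summands?
\end{ProbTwo}

Theorem A and Example \ref{example} already answer the first question in the negative, with $2$-groups and multiplicity $4$. The next theorem shows that the single coincidence predicted by Higgs is all that one can ask for.

\begin{ThmC}
Let $d_1,d_2,\dots$ be the sequence
$$1,\ 1,\ 2,\ 3,\ 15,\ 60,\ 240,\ \dots\qquad(d_j=15\cdot4^{j-5}\text{ for }j\geq5).$$
For every $k\geq2$ there is a twisted group algebra of a finite group whose degrees are $td_1,\dots,td_k$ for some $t$. It has $k$ simple summands and $k-1$ distinct degrees.

Moreover, for every $n\geq0$, each of the lists
$$1,1,1,3,6,\dots,3\cdot2^n\qquad\text{and}\qquad1,1,2,3,3,6,6,\dots,3\cdot2^n,3\cdot2^n$$
is, up to a common factor, the list of degrees of a twisted group algebra of a solvable group.
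\end{ThmC}

Theorem C is proven in \S\ref{proofC}. It does not decide Higgs' conjecture itself.

Both theorems come from running Clifford theory backwards. A normal subgroup decomposes a twisted group algebra into matrix algebras over twisted group algebras of inertia groups, the twists being Mackey's obstruction classes (see \cite[Theorem A]{GS2} for a graded formulation). Over the characters $\theta$ of an abelian normal subgroup these classes depend affinely on $\theta$, and so they are strongly tied to one another. We show how to produce non-linear dependence by enlarging the group. At the prime $2$ there is complete freedom.

\begin{ThmD}
Let $G$ be a finite group and $V$ a finite $\F_2G$-module. For each $\theta$ in a set of representatives of the $G$-orbits in $\Hom(V,\C^*)$, let $\alpha_\theta\in H^2(G_\theta,\C^*)$ be any class of $2$-power order. Then there exist an extension $\tilde G$ of $G$ by a finite $2$-group $N$, and classes $\beta\in H^2(\tilde G,\C^*)$ and $\eta\in H^2(\tilde G,V)$, with the following property. For each of these $\theta$, the class $\beta\cdot\theta(\eta)$ of the stabilizer $\tilde G_\theta$ is non-degenerate on $N$, and its Mackey obstruction is $\alpha_\theta$.
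\end{ThmD}

Theorem D is proven in \S\ref{proofD}.

Several of our devices have well known origins. Simply transitive affine actions are a source of non-degenerate classes in the work of P. Etingof and S. Gelaki \cite{EG}. The strategy of enlarging a group until a class becomes non-degenerate goes back to S.M. Gagola \cite{Gagola}. Proposition \ref{ncpoly} uses an equivariant form of G. Higman's linearization trick \cite{Higman}, and Lemma \ref{fourier} uses the Heisenberg representation and its Fourier transform, as in A. Weil's paper \cite{Weil}. The proofs do not depend on the classification of finite simple groups.

\section{Families of cohomology classes}
This section sets up the operations from which all our groups are built. The central notion, that of a linearizable family, is introduced in \S\ref{families}. In \S\ref{direct} we turn such families into twisted group algebras, and in \S\ref{ncsec} we give the basic supply of them.

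Throughout, $p$ is a prime and cocycles are normalized. Groups are finite, apart from certain extensions which are finite modulo a central copy of $\C^*$. Restrictions and inflations of a class are usually denoted by the same letter. For Shapiro's lemma and corestriction we refer to \cite[Chapter III]{Brown}.

\subsection{Similarity and reduction}\label{similar}
The {\it weights} of \eqref{AW} are the numbers $d_i^2/\dim A$. Two semisimple algebras are {\it similar}, written $A\sim B$, if they have the same weights with the same multiplicities. Equivalently, $M_t(A)\cong M_s(B)$ for some $s$ and $t$.

A {\it $p$-extension} of $G$ is a finite group $\tilde G$ together with a surjection $\pi:\tilde G\to G$ whose kernel is a $p$-group. An {\it $\alpha$-representation} is a projective representation whose factor set lies in the class $\alpha$.

\begin{definition}
Let $\tilde G$ be a $p$-extension of $G$ with kernel $N$. A class $\beta\in H^2(\tilde G,\C^*)$ {\it reduces} to $\alpha\in H^2(G,\C^*)$, written $\beta\red\alpha$, if $\tilde G$ has a $\beta\alpha^{-1}$-representation of degree $\sqrt{|N|}$ which is irreducible on $N$.
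\end{definition}

In other words, $\beta$ is non-degenerate on $N$ and $\alpha$ is its Mackey obstruction. This also fixes the sign convention in Theorem D.

\begin{lemma}\label{reduction}
Reduction has the following properties.
\begin{enumerate}
\item If $\beta\red\alpha$, then $\C^\beta\tilde G\cong M_t(\C^\alpha G)$, where $t=\sqrt{|N|}$.
\item If $\beta\red\alpha$ and $G'\to G$ is a homomorphism, for instance an inclusion, then the pull-back of $\beta$ to $\tilde G\times_GG'$ reduces to the pull-back of $\alpha$ to $G'$.
\item If $\beta_i\red\alpha_i$ for $p$-extensions $\tilde G_1,\tilde G_2$ of $G$, then the class $\beta_1\beta_2$ of $\tilde G_1\times_G\tilde G_2$ reduces to $\alpha_1\alpha_2$.
\item If $\gamma\red\beta$ and $\beta\red\alpha$, then $\gamma\red\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the representation in the definition. For suitable representing cocycles, $u_g\mapsto\rho(g)\otimes u_{\pi(g)}$ is a homomorphism $\C^\beta\tilde G\to M_t(\C)\otimes\C^\alpha G$. It is onto because $\rho(N)$ spans $M_t(\C)$, and the dimensions agree. This proves (1). For (2) compose $\rho$ with the projection, and for (3) take the tensor product of the two representations.

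For (4), let $\rho'$ be the representation given by $\gamma\red\beta$. Then $\rho'\otimes\rho$ is a $\gamma\alpha^{-1}$-representation of the right degree. Its values on the kernel of the composite extension span an algebra containing all the operators $x\otimes1$. This algebra therefore contains $1\otimes\rho(N)$ as well, and so is the full matrix algebra.
\end{proof}

\subsection{Linearizable families}\label{families}
A map of abelian groups is {\it affine} if it is the sum of a homomorphism and a constant. An {\it affine $G$-space} is a finite abelian $p$-group $\Omega$ on which $G$ acts by affine maps. Let $\mathcal F(\Omega)$ be the $G$-module of all functions $\Omega\to\C^*$, and let
$$\Aff(\Omega)=\{c\chi\mid c\in\C^*,\ \chi\in\Hom(\Omega,\C^*)\}$$
be the submodule of affine ones.

A {\it family} on $(G,\Omega)$ is an element $\alpha\in H^2(G,\mathcal F(\Omega))$. Restriction to the stabilizer $G_w$ of a point $w$, followed by evaluation at $w$, gives its {\it fibre} $\alpha_w\in H^2(G_w,\C^*)$. By Shapiro's lemma, a family amounts to an arbitrary choice of a fibre at one point of each orbit.

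Every class in $H^2(G,\C^*)$ defines a {\it constant} family. Families can be pulled back along a homomorphism $G'\to G$ together with an equivariant map $\Omega'\to\Omega$. If $H\leq G$ and $\alpha$ is a family on $(H,\Omega)$, then the double coset formula reads
\begin{equation}\label{mackey}
(\cor_H^G\alpha)_w=\prod_{x\in G_w\backslash G/H}\cor_{G_w\cap xHx^{-1}}^{G_w}\bigl({}^x(\alpha_{x^{-1}w})\bigr).
\end{equation}

For $R=\Z/p^n$ we write $\e(r)=\exp(2\pi ir/p^n)$. A $G$-invariant function $F:\Omega\to R$ and a class $\lambda\in H^2(G,R)$ define a family $\e(F\lambda)$, whose fibre at $w$ is $\e(F(w)\lambda)$. Note that every class in $H^2(G,\C^*)$ of order dividing $p^n$ is of the form $\e(\lambda)$.

\begin{definition}
A family on $(G,\Omega)$ is {\it affine} if it comes from $H^2(G,\Aff(\Omega))$. A family $\alpha$ is {\it linearizable} if there exist a $p$-extension $\tilde G$ of $G$, acting on $\Omega$ through $G$, and an affine family $\beta$ on $(\tilde G,\Omega)$ such that $\beta_w\red\alpha_w$ for all $w\in\Omega$. We call $\beta$ a {\it linearization} of $\alpha$.
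\end{definition}

If $G$ acts trivially on $\Omega=R$, then $\Aff(R)\cong\C^*\times R$. The affine families on $R$ are then those with fibres
\begin{equation}\label{pencil}
\beta\cdot\e(x\lambda)\quad(x\in R),\qquad\text{where }\beta\in H^2(G,\C^*),\ \lambda\in H^2(G,R).
\end{equation}

\begin{lemma}\label{closure}
Let $\Omega$ be an affine $G$-space.
\begin{enumerate}
\item Constant families are linearizable. So are products of linearizable families, and their pull-backs along group homomorphisms and equivariant affine maps.
\item Let $\alpha$ be a family on $(G,\Omega)$, and let $\tilde G$ be a $p$-extension of $G$. If a linearizable family $\beta$ on $(\tilde G,\Omega)$ satisfies $\beta_w\red\alpha_w$ for all $w$, then $\alpha$ is linearizable.
\item If $H\leq G$ and $\alpha$ is a linearizable family on $(H,\Omega)$, then $\cor_H^G\alpha$ is linearizable.
\end{enumerate}
\end{lemma}
\begin{proof}
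Parts (1) and (2) follow from Lemma \ref{reduction}(2)--(4).

For (3), let $\beta$ be a linearization of $\alpha$ over $\tilde H\to H$, with kernel $N$ of order $t^2$. Choose a left transversal $g_1=1,\dots,g_n$ of $H$ in $G$ and write $gg_j=g_{g(j)}h_j(g)$ with $h_j(g)\in H$. Let $\tilde G$ consist of the tuples $(g;\tilde h_1,\dots,\tilde h_n)$, where $\tilde h_j\in\tilde H$ lifts $h_j(g)$, with the wreath product multiplication
$$(g;\tilde h_j)(g';\tilde h'_j)=(gg';\tilde h_{g'(j)}\tilde h'_j).$$
This is a $p$-extension of $G$ with kernel $N^n$. On the preimage $K$ of $H$, the coordinate $\tilde h_1$ is a homomorphism $K\to\tilde H$. Pull $\beta$ back along it and put $\tilde\beta=\cor_K^{\tilde G}\beta$. This family is affine, and
$$\tilde\beta\cdot(\cor_H^G\alpha)^{-1}=\cor_K^{\tilde G}\gamma,\qquad\gamma=\beta\alpha^{-1}.$$

For each point $y$, the group $K_y$ has a $\gamma_y$-representation of degree $t$ in which $N^n$ acts irreducibly through its first coordinate. Tensor induction takes a $\delta$-representation to a $\cor(\delta)$-representation. Apply it to each factor of \eqref{mackey} and take the tensor product. The result is a $(\cor_K^{\tilde G}\gamma)_w$-representation of $\tilde G_w$ on a tensor product of $n$ spaces of dimension $t$, indexed by $\tilde G/K$. Up to scalars, $N^n$ acts on the $j$-th space irreducibly through its $j$-th coordinate. Hence it acts irreducibly on the product, and $\tilde\beta_w\red(\cor_H^G\alpha)_w$.
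\end{proof}

\subsection{Direct images}\label{direct}
The next lemma absorbs some of the coordinates of an affine space into the group. When all of them are absorbed, the outcome is a single twisted group algebra.

\begin{lemma}\label{push}
Let $G'$ be a $p$-extension of $G$ with kernel $N$. Let $\phi:\Omega'\to\Omega$ be an equivariant affine surjection from an affine $G'$-space to an affine $G$-space, and let $\alpha$ be a linearizable family on $(G',\Omega')$. Then there exist a $p$-extension $\tilde G$ of $G$, an affine family $\beta$ on $(\tilde G,\Omega)$ and an integer $t$ such that the following hold for every $w\in\Omega$.
\begin{enumerate}
\item As $y$ runs over representatives of the $G'_w$-orbits in $\phi^{-1}(w)$,
$$\C^{\beta_w}\tilde G_w\cong\bigoplus_yM_{t[G'_w:G'_y]}(\C^{\alpha_y}G'_y).$$
\item Suppose that $N$ acts simply transitively on $\phi^{-1}(w)$, and let $y\in\phi^{-1}(w)$, so that $G'_y$ is identified with $G_w$. Then $\beta_w\red\alpha_y$.
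\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma\in H^2(G'',\Aff(\Omega'))$ give a linearization of $\alpha$, the kernel of $G''\to G'$ being of order $t^2$. Let
$$1\to\Aff(\Omega')\to E\to G''\to1$$
be the corresponding extension. Through $\phi$ we regard $\Aff(\Omega)$ as a submodule of $\Aff(\Omega')$, of index $|\Omega'|/|\Omega|$. Put $\tilde G=E/\Aff(\Omega)$, and let $\beta\in H^2(\tilde G,\Aff(\Omega))$ be the class of $E$.

(1) The algebra $B=\C^{\beta_w}\tilde G_w$ is the quotient of the group algebra of $E_w$ by the relations $a=a(w)$, $a\in\Aff(\Omega)$. The image of $\Aff(\Omega')$ spans a subalgebra of dimension $|\Omega'|/|\Omega|$, which evaluation identifies with the algebra of functions on $\phi^{-1}(w)$. Thus $B$ is a crossed product of $G''_w$ over this function algebra. The primitive idempotents $1_y$ of the latter are permuted in the same way as the points $y$. Hence each orbit contributes to $B$ a summand $M_{[G'_w:G'_y]}(1_yB1_y)$. Finally,
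$$1_yB1_y\cong\C^{\gamma_y}G''_y\cong M_t(\C^{\alpha_y}G'_y)$$
by Lemma \ref{reduction}(1).

(2) Let $K$ be the kernel of $E\to G$. Then $K_y$ is the kernel of $E\to G'$, and $|K/\Aff(\Omega)|=t^2|N|^2$. Choose a cocycle $c$ on $G_w$ representing $\alpha_y$, and inflate it to $E_w$. Since $\gamma_y\red\alpha_y$, the group $E_y$ has a projective representation of degree $t$ with factor set $c^{-1}$, which is irreducible on $K_y$ and in which each $a\in\Aff(\Omega')$ acts as $a(y)$.

Induce it to $E_w$. The induced representation has degree $t|N|$, and each $a\in\Aff(\Omega)$ acts on it as $a(w)$. It is the direct sum of weight spaces of $\Aff(\Omega')$, one for each point of $\phi^{-1}(w)$. The group $K$ permutes these spaces transitively, and $K_y$ is irreducible on the one belonging to $y$. So $K$ acts irreducibly, and we have the required $\beta_w\alpha_y^{-1}$-representation of $\tilde G_w$.
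\end{proof}

Part (2) has the following immediate consequence.

\begin{corollary}\label{descent}
Let $G'$ and $\phi$ be as in Lemma \ref{push}, and suppose that $N$ acts simply transitively on every fibre of $\phi$. If the pull-back of a family on $(G,\Omega)$ to $(G',\Omega')$ is linearizable, then so is the family itself.
\end{corollary}

\subsection{Noncommutative invariants}\label{ncsec}
Let $R=\Z/p^n$, let $I$ be the augmentation ideal of $RG$, and let $u:G\to I$ be the $1$-cocycle $u(g)=g-1$. We first write an arbitrary $2$-cocycle as a cup product.

\begin{lemma}\label{form}
For every $\lambda\in Z^2(G,R)$ there is a $G$-invariant bilinear form $b:I\times I\to R$ such that
$$b(u(g),gu(h))=\lambda(g,h)\qquad(g,h\in G).$$
If $\lambda(g,g^{-1})=0$ for all $g$, then $b$ is alternating.
\end{lemma}
\begin{proof}
Let $\varphi(g_0,g_1,g_2)=\lambda(g_0^{-1}g_1,g_1^{-1}g_2)$. The elements $g-1$ with $g\neq1$ form a basis of $I$, so we may define $b$ by $b(1-g,h-1)=\varphi(g,1,h)$. The cocycle identity gives
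$$\varphi(g,1,h)-\varphi(g,1,k)=\varphi(g,k,h)-\varphi(1,k,h).$$
Subtracting the same identity with $g=k$, we obtain
$$b(k-g,h-k)=\varphi(g,k,h).$$
This proves the invariance of $b$ and the stated formula. Under the last hypothesis, $b(k-g,g-k)=\varphi(g,k,g)=0$. Thus $b(x,x)$ vanishes on the basis elements and on their differences, and so $b$ is alternating.
\end{proof}

Suppose now that the affine $G$-space $\Omega$ is a free $R$-module, with coordinates $x_1,\dots,x_m$. The action of $G$ on the module $W=R\oplus\bigoplus_jRx_j$ of affine functions $\Omega\to R$ extends to the free associative algebra
$$T=R\langle x_1,\dots,x_m\rangle.$$
An element $F\in T$ has a value $F(w)\in R$ at each point of $\Omega$. We call $F$ a {\it noncommutative invariant} if it is fixed by $G$ as an element of $T$. This is much stronger than the invariance of the function it defines.

\begin{proposition}\label{ncpoly}
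If $F$ is a noncommutative invariant and $\lambda\in H^2(G,R)$, then $\e(F\lambda)$ is linearizable.
\end{proposition}
\begin{proof}
Let $T_d$ be the module of polynomials of degree at most $d$, and choose $d\geq1$ with $F\in T_d$. Put $S=(T_{d-1}\otimes W/R)\oplus R$, and let $\mathrm{pr}:S\to R$ be the projection. For $w\in\Omega$ define
$$D_w:S\to T_d,\qquad D_w(a\otimes\bar\ell,r)=a\cdot(\ell-\ell(w))+r.$$
This map takes the obvious basis of $S$ to the monomials, up to terms of lower degree, and so it is bijective. It depends affinely on $w$, and $gD_w=D_{gw}g$. Evaluating at $w$ shows that
\begin{equation}\label{value}
\mathrm{pr}(D_w^{-1}F)=F(w).
\end{equation}

Let $G'=(S\otimes I)\rtimes G$ act on $\Omega'=\Omega\times(T_d\otimes I)$ by
$$(s,g)(w,y)=\bigl(gw,\ gy+(D_{gw}\otimes1)s-F\otimes u(g)\bigr).$$
This is an action because $F$ is invariant and $u$ is a cocycle. It is affine in $(w,y)$, and $S\otimes I$ is simply transitive on every fibre of $\Omega'\to\Omega$. The stabilizer of $(w,0)$ is
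\begin{equation}\label{stab}
\{(D_w^{-1}F\otimes u(g),\,g)\mid g\in G_w\}.
\end{equation}

The map $v:G'\to I$ given by $v(s,g)=(\mathrm{pr}\otimes1)s$ is a $1$-cocycle. With $b$ as in Lemma \ref{form}, form the cup product
$$\kappa(x,x')=b(v(x),xu(x')),\qquad x,x'\in G'.$$
By \eqref{value}, $v$ equals $F(w)u$ on the subgroup \eqref{stab}, so that $\kappa$ restricts to $F(w)\lambda$ there. Every orbit contains a point $(w,0)$. Hence the pull-back of $\e(F\lambda)$ to $(G',\Omega')$ is the constant family $\e(\kappa)$, and Corollary \ref{descent} applies.
\end{proof}

\section{Twisted group algebras of nilpotent groups}
We prove Theorem A by splitting an algebra into $q=p^2$ ideals of equal dimension and arguing by induction. For the induction to continue, each group that we construct must carry a second class which is non-degenerate. This requires a group action with $q$ orbits on one hyperplane and a single orbit on a parallel hyperplane, together with noncommutative invariants that distinguish these orbits. Such an action is given in \S\ref{action}, and the induction is carried out in \S\ref{switch}.

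\subsection{An action on truncated polynomials}\label{action}
Let $L=\F_q[\tau]/(\tau^{p+1})$, and put
$$U=1+\tau L,\qquad U_2=1+\tau^2L,\qquad\Gamma=\tau^2L\rtimes U,\qquad\Gamma_2=\tau^2L\rtimes U_2.$$
The $p$-group $\Gamma$ acts affinely on the $\F_p$-space
$$\Omega=\{\epsilon+z\tau+y_2\tau^2+\cdots+y_p\tau^p\mid\epsilon\in\F_p,\ z,y_j\in\F_q\}$$
by $(d,u)w=uw+d$. The coordinate $\epsilon$ is invariant. The orbits in the hyperplane $\epsilon=0$ are the $q$ sets
$$O_z=z\tau+\tau^2L\qquad(z\in\F_q),$$
and the stabilizer $\{((1-u)z\tau,u)\mid u\in U\}$ of $z\tau$ projects isomorphically onto $U$. The hyperplane $\epsilon=1$ is a single orbit, and the stabilizer $\{(1-u,u)\mid u\in U_2\}$ of $1$ projects isomorphically onto $U_2$.

The abelian group $U$ has order $p^{2p}$ and exponent $p^2$, and $U^p=1+\F_q\tau^p$ has order $p^2$. The group $U_2$ has exponent $p$. Therefore
\begin{equation}\label{types}
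U\cong C_{p^2}^2\times C_p^{2p-4},\qquad U_2\cong C_p^{2p-2}.
\end{equation}
In particular, both groups are of central type.

\begin{lemma}\label{invariant}
For every $z\in\F_q$, the indicator function of $O_z$ is given by a noncommutative invariant $F_z$ of $\Gamma$.
\end{lemma}
\begin{proof}
Choose an $\F_p$-basis $\{r_j\}$ of $\Omega$, with coordinates $x_j$, and let $T$ be the free $\F_p$-algebra on the $x_j$. Consider the generic point $Y=\sum_jr_j\otimes x_j$ in $L\otimes_{\F_p}T$, and write
$$Y=\epsilon+Z\tau+\cdots,\qquad Y^p=\epsilon^p+\cdots+C\tau^p,$$
where $\epsilon\in T$ and $Z,C\in\F_q\otimes T$. Let $Z'$ be the image of $Z$ under the Frobenius automorphism of the factor $\F_q$.

Let $(d,u)\in\Gamma$, with $u=1+a\tau+\cdots$. The corresponding substitution of variables takes $Y$ to $uY+d$. Since $u$ and $d$ are central in $L\otimes T$,
$$(uY+d)^p=u^pY^p+d^p=(1+a^p\tau^p)Y^p.$$
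So the substitution fixes $\epsilon$, takes $C$ to $C+a^p\epsilon^p$, and takes $Z'$ to $Z'+a^p\epsilon$. It follows that
$$F=C-\epsilon^{p-1}Z'\in\F_q\otimes T$$
is invariant. Its value at $\epsilon+z\tau+\cdots$ is $(1-\epsilon^{p-1})z^p$.

The two components of $F$ with respect to an $\F_p$-basis of $\F_q$, together with $\epsilon$, are thus three noncommutative invariants whose values determine whether a point lies in $O_z$. Every function $\F_p^3\to\F_p$ is a polynomial, so a suitable polynomial in these three invariants serves as $F_z$.
\end{proof}

\subsection{Switchable algebras}\label{switch}
\begin{definition}
A semisimple algebra $A$ is {\it switchable} if there exist a $p$-group $P$, a non-degenerate class $\beta\in H^2(P,\C^*)$ and a class $\lambda\in H^2(P,\F_p)$ such that $\C^{\beta\e(\lambda)}P\sim A$.
\end{definition}

\begin{proposition}\label{branch}
A direct sum of $q$ switchable algebras of the same dimension is switchable.
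\end{proposition}
\begin{proof}
Index the summands as $A_z$, $z\in\F_q$, and let $(P_z,\beta_z,\lambda_z)$ be the corresponding data. Put $P=\prod_zP_z$ and $\beta=\prod_z\beta_z$. Then $\beta$ is non-degenerate, and $\C^{\beta\e(\lambda_z)}P\sim A_z$ for each $z$. Let $\Gamma\times P$ act on the space $\Omega$ of \S\ref{action} through $\Gamma$.

By \eqref{types} we can choose a non-degenerate class $\gamma$ of $U$. Since $U_2$ is elementary abelian and of central type, we can also choose $\mu\in H^2(U_2,\F_p)$ such that $\gamma\e(\mu)$ is non-degenerate on $U_2$. We inflate $\gamma$ to $\Gamma$ and $\mu$ to $\Gamma_2$.

The group $\Gamma_2$ fixes $\epsilon$ and the two $\F_p$-coordinates of $z$. Hence the indicator function $h$ of $1+\tau^2L$ is given by a noncommutative invariant of $\Gamma_2$. By Lemma \ref{invariant}, Proposition \ref{ncpoly} and Lemma \ref{closure}, the family
$$\alpha=\gamma\cdot\beta\cdot\prod_{z\in\F_q}\e(F_z\lambda_z)\cdot\cor_{\Gamma_2\times P}^{\Gamma\times P}\e(h\mu)$$
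on $(\Gamma\times P,\Omega)$ is linearizable.

We compute the last factor by \eqref{mackey}. It is trivial on the hyperplane $\epsilon=0$. At the point $1$ only the trivial double coset contributes, and it contributes $\e(\mu)$. Identifying the stabilizers as in \S\ref{action}, we get
$$\alpha_{z\tau}=\gamma\cdot\beta\e(\lambda_z)\ \text{ on }U\times P,\qquad\alpha_1=\gamma\e(\mu)\cdot\beta\ \text{ on }U_2\times P.$$
The first class has a twisted group algebra similar to $A_z$. The second is non-degenerate.

Now apply Lemma \ref{push}(1) to $\epsilon:\Omega\to\F_p$, with $G'=\Gamma\times P$ and $G=1$. We obtain a $p$-group and an affine family on $\F_p$, with trivial action. Its fibre at $1$ is non-degenerate. The twisted group algebra of its fibre at $0$ is a direct sum of $q$ algebras of equal dimension, similar to the respective $A_z$, and so it is similar to $\bigoplus_zA_z$. By \eqref{pencil}, the quotient of these two fibres is $\e(\lambda)$ for a class $\lambda$ with coefficients in $\F_p$.
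\end{proof}

The following observation is familiar from Kraft's inequality for prefix codes.

\begin{lemma}\label{kraft}
Let $m$ be a power of $p$. If all the weights of $A$ are powers of $1/p$ not exceeding $1/m$, then $A$ is a direct sum of $m$ ideals of equal dimension.
\end{lemma}
\begin{proof}
List the weights in decreasing order. Each partial sum, as well as each number $j/m$, is an integer multiple of the next weight in the list. Hence the partial sums cannot skip any of the values $j/m$, $1\leq j\leq m$.
\end{proof}

\begin{corollary}\label{even}
If all the weights of $A$ are powers of $1/q$, then $A$ is switchable.
\end{corollary}
\begin{proof}
A simple algebra is switchable, with $P=1$. Otherwise Lemma \ref{kraft} splits $A$ into $q$ ideals of equal dimension. These have fewer simple summands, and their weights are again powers of $1/q$. Use induction and Proposition \ref{branch}.
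\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
It suffices to find a $p$-group $P$ with $\C^fP\sim A$. Indeed, we then have $M_t(A)\cong M_s(\C^fP)$ for suitable powers $s,t$ of $p$, and this is a twisted group algebra of $P\times C_s\times C_s$.

Let $\dim A=p^n$. If $n$ is even, Corollary \ref{even} applies. If $n$ is odd, all the weights are odd powers of $1/p$. By Lemma \ref{kraft}, $A=\bigoplus_{c\in\F_p}A_c$ with $\dim A_c=p^{n-1}$. Each $A_c$ is switchable by Corollary \ref{even}, say with data $(P_c,\beta_c,\lambda_c)$. Let $\prod_cP_c$ act trivially on $\F_p$, with coordinate $x$. By Proposition \ref{ncpoly} and Lemma \ref{closure}(1), the family
$$\prod_{c\in\F_p}\beta_c\cdot\e\bigl((1-(x-c)^{p-1})\lambda_c\bigr)$$
is linearizable. The twisted group algebra of its fibre at $c$ is similar to $A_c$. Lemma \ref{push}(1), applied to $\F_p\to0$ with $G=1$, now gives a twisted group algebra of a $p$-group which is similar to $A$.\qed

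\subsection{Proof of Corollary B}
The natural grading of a twisted group algebra is simple, so (2) implies (1). Conversely, (1) and \cite[Theorem 3]{BSZ} give $M_t(A)\cong M_s(\C^fG)$ with $G$ finite and nilpotent. This is a twisted group algebra of $G\times C_s\times C_s$.

A twisted group algebra of a nilpotent group is the tensor product of twisted group algebras $B_p$ of its Sylow subgroups. If it is isomorphic to $M_t(A)$, then the $p$-part $t_p$ of $t$ divides every degree of $B_p$. Writing $B_p\cong M_{t_p}(A_p)$, we see that (2) implies (3). Finally, (3) implies (2) by Theorem A and direct products.\qed

\begin{remark}\label{unbounded}
For the algebras of Example \ref{example}, the factor $t$ in Theorem A must tend to infinity with $n$. Indeed, projective irreducible representations of a $2$-group are monomial, so $f$ is trivial on a subgroup $H$ of index $t$. An irreducible character $\psi$ of $H$ lies under an irreducible $f$-character $\chi$ of $G$ with $\psi(1)\leq\chi(1)\leq t\psi(1)$, and each $\chi$ lies over at most $t$ irreducible characters of $H$. Hence every character degree of $H$ has multiplicity at most $4t(1+\log_2t)$. By \cite{Jaikin,Moreto}, this bounds $|H|$, and therefore $n$, in terms of $t$. We have made no attempt to keep $t$ small.
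\end{remark}

\section{Prescribed obstructions at the prime $2$}
In this section $p=2$. We show that the noncommutative invariants of Proposition \ref{ncpoly} can then be replaced by arbitrary invariant functions. The argument is an induction along subgroups of index $2$, and its main step is Lemma \ref{fourier}.

\subsection{Admissible maps}
\begin{definition}
An equivariant map $\phi:\Omega\to\Omega'$ of affine $G$-spaces, not necessarily affine, is {\it admissible for $G$} if the following holds. For every homomorphism $G'\to G$ of finite groups, every affine family on $(G',\Omega')$ pulls back under $\phi$ to a linearizable family.
\end{definition}

By Lemma \ref{reduction}(2) and Lemma \ref{closure}(2), an admissible map pulls back every linearizable family to a linearizable one. Consequently, compositions of admissible maps are admissible. By \eqref{pencil}, an invariant function $F:\Omega\to\Z/2^n$ is admissible if and only if $\e(F\lambda)$ is linearizable for all $G'\to G$ and all $\lambda\in H^2(G',\Z/2^n)$.

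\begin{lemma}\label{teich}
The map $\iota:\F_2\to R=\Z/2^n$ with $\iota(0)=0$ and $\iota(1)=1$ is admissible for trivial actions.
\end{lemma}
\begin{proof}
Let $\lambda\in H^2(G',R)$, and let $2R\times G'$ act on $R$ through the translations by $2R$. These are simply transitive on the fibres of the reduction $R\to\F_2$. The free algebra on one variable is $R[x]$, and $(x+2)^{2^n}=x^{2^n}$ in it. Thus $x^{2^n}$ is a noncommutative invariant, and the function it defines is $\iota(x\bmod2)$. Apply Proposition \ref{ncpoly} and Corollary \ref{descent}.
\end{proof}

\subsection{A symmetric product}
\begin{lemma}\label{fourier}
Let $\langle\sigma\rangle\cong C_2$ act on $\Omega=(\Z/4)^2$ by interchanging the coordinates. Then the map
$$\Omega\to\F_2,\qquad(x_1,x_2)\mapsto x_1x_2\bmod2$$
is admissible.
\end{lemma}
\begin{proof}
Let $P\to\langle\sigma\rangle$ be a homomorphism and let $\lambda\in H^2(P,\F_2)$. By pulling back along its graph, it is enough to linearize the family $(-1)^{x_1x_2\lambda}$ on $(P\times\langle\sigma\rangle,\Omega)$, where $P$ now acts trivially.

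Consider the central extension of $P$ by $\Z/4$ with class $2\lambda$. An involution of $P$ has a lift whose square is $0$ or $2$ in $\Z/4$, and hence it has a lift of order $2$. We can therefore choose a normalized section which commutes with inversion. The resulting cocycle $\lambda'\in Z^2(P,\Z/4)$ represents $2\lambda$ and satisfies $\lambda'(g,g^{-1})=0$. Let $b$ be the alternating form attached to it by Lemma \ref{form}. Extend $b$ to a non-degenerate invariant alternating form on $M=I\oplus\Hom(I,\Z/4)$ by
$$b((m,\xi),(m',\xi'))=b(m,m')+\xi'(m)-\xi(m').$$

The group $P$ acts on the space of functions $\varphi:M\to\C$ by permutations. On this space define, for $m\in M$,
$$X_m\varphi(y)=\varphi(y-m),\qquad Z_m\varphi(y)=i^{b(m,y)}\varphi(y),$$
$$\Phi\varphi(y)=|M|^{-1/2}\sum_{y'\in M}i^{b(y',y)}\varphi(y').$$
We have $Z_mX_{m'}=i^{b(m,m')}X_{m'}Z_m$, and since $b$ is non-degenerate, the operators $X_mZ_{m'}$ act irreducibly. The operator $\Phi$ commutes with $P$ and satisfies $\Phi X_m=Z_m\Phi$. Moreover $\Phi^2=1$, because $b$ is skew.

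For $x=(x_1,x_2)\in\Omega$ and $g\in P$ put
$$\rho_x(g)=X_{x_1u(g)}Z_{x_2u(g)}\,g.$$
The commutation relation gives
\begin{equation}\label{factor}
\rho_x(g)\rho_x(h)=i^{x_1x_2\lambda'(g,h)}\rho_x(gh),
\end{equation}
as well as
\begin{equation}\label{conj}
\rho_x(g)X_mZ_{m'}\rho_x(g)^{-1}=i^{\,x_2b(u(g),gm)+x_1b(u(g),gm')}X_{gm}Z_{gm'}.
\end{equation}
Since $b(u(g),u(g))=0$, we also have
\begin{equation}\label{swap}
\Phi\rho_x(g)\Phi=\rho_{\sigma x}(g).
\end{equation}

Let $\mathcal N$ be the group of operator-valued functions $x\mapsto a(x)X_mZ_{m'}$ on $\Omega$, with $a\in\Aff(\Omega)$. It is a central extension of $M\times M$ by $\Aff(\Omega)$. The exponent in \eqref{conj} is linear in $x$. Together with \eqref{factor} and \eqref{swap}, this shows that
$$(g\nu)(x)=\rho_x(g)\nu(x)\rho_x(g)^{-1},\qquad(\sigma\nu)(x)=\Phi\nu(\sigma x)\Phi$$
defines an action of $P\times\langle\sigma\rangle$ on $\mathcal N$, which extends the natural action on $\Aff(\Omega)$. The group $E=\mathcal N\rtimes(P\times\langle\sigma\rangle)$ is an extension of
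$$\tilde G=(M\times M)\rtimes(P\times\langle\sigma\rangle)$$
by $\Aff(\Omega)$. It thus defines an affine family $\beta$ on $(\tilde G,\Omega)$.

On the stabilizer $E_x$ consider the map $(\nu,g,\sigma^j)\mapsto\nu(x)\rho_x(g)\Phi^j$, where $j=0$ unless $x_1=x_2$. By \eqref{factor} and \eqref{swap} it is a projective representation, whose factor set is inflated from $i^{x_1x_2\lambda'}$. It has degree $|M|$, it is irreducible on $\mathcal N$, and each $a\in\Aff(\Omega)$ acts as $a(x)$. The class of $i^{x_1x_2\lambda'}$ is $(-1)^{x_1x_2\lambda}$, which is its own inverse. Hence $\beta_x\red(-1)^{x_1x_2\lambda}$.
\end{proof}

\begin{proposition}\label{allfunctions}
Let $G$ be a $2$-group and let $\Omega$ be an elementary abelian affine $G$-space. Then every invariant function $F:\Omega\to\F_2$ is admissible for $G$.
\end{proposition}
\begin{proof}
If $G=1$, then $F$ is given by a noncommutative invariant and Proposition \ref{ncpoly} applies. Otherwise let $H<G$ have index $2$. By induction and Lemma \ref{teich}, the function $\iota F:\Omega\to\Z/4$ is admissible for $H$. Let $G/H$ interchange the coordinates of $(\Z/4)^2$. We claim that the equivariant map
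$$\psi:\Omega\to(\Z/4)^2,\qquad\psi(w)=(\iota F(w),\iota F(w))$$
is admissible for $G$.

Let $G'\to G$ be given, and let $H'$ be the preimage of $H$. If $H'=G'$, an affine family on $(\Z/4)^2$ is a constant times $\e(x_1\lambda_1)\e(x_2\lambda_2)$, and its pull-back is linearizable because $\iota F$ is admissible for $H$. If $H'\neq G'$, the character group of $(\Z/4)^2$ is induced from the trivial $H'$-module $\Z/4$. By Shapiro's lemma, an affine family is then a constant times $\cor_{H'}^{G'}\e(x_1\lambda)$, with $\lambda\in H^2(H',\Z/4)$. Its pull-back is a constant times $\cor_{H'}^{G'}\e(\iota F\cdot\lambda)$, which is linearizable by Lemma \ref{closure}(3). This proves the claim.

Since $F^2=F$, the composition of $\psi$ with the map of Lemma \ref{fourier} is $F$.
\end{proof}

\subsection{Proof of Theorem D}\label{proofD}
We prove a slightly more general statement.

\begin{theorem}\label{allfamilies}
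Let a finite group $G$ act affinely on an elementary abelian $2$-group $\Omega$. Then every family of $2$-power order on $(G,\Omega)$ is linearizable.
\end{theorem}
\begin{proof}
Let $\alpha$ be such a family and let $S$ be a Sylow $2$-subgroup of $G$. As $[G:S]$ is odd, $\alpha$ is a power of $\cor_S^G(\alpha|_S)=\alpha^{[G:S]}$. By Lemma \ref{closure} we may therefore assume that $G$ is a $2$-group.

For each $w$ in a set of orbit representatives, write $\alpha_w=\e(\lambda_w)$ with $\lambda_w\in H^2(G_w,\Z/2^n)$, for a sufficiently large $n$. Let $\delta_w:\Omega\to\F_2$ be the indicator function of $\{w\}$. By Proposition \ref{allfunctions} and Lemma \ref{teich}, the family $\e(\iota\delta_w\cdot\lambda_w)$ on $(G_w,\Omega)$ is linearizable. Comparing fibres by \eqref{mackey}, we find that
$$\alpha=\prod_w\cor_{G_w}^G\e(\iota\delta_w\cdot\lambda_w).$$
So $\alpha$ is linearizable by Lemma \ref{closure}.
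\end{proof}

To obtain Theorem D take $\Omega=\Hom(V,\C^*)$. Then $\Aff(\Omega)\cong\C^*\times V$ as a module, so a linearization of the family $(\alpha_\theta)$ is given by a pair $(\beta,\eta)$ as required.\qed

\section{Algebras with few repeated degrees}
In this section we keep $p=2$. Starting from a twisted group algebra of a group $H$, we use Theorem \ref{allfamilies} to adjoin again and again the summands that belong to the nonzero vectors of an $H$-module, each time at a larger scale.

\subsection{Iterating a module}
Let $H$ be a finite group and let $V$ be an $\F_2H$-module of order $r^2$. We impose the following condition.
\begin{equation}\label{weil}
V\rtimes H\text{ has a projective representation of degree $r$, irreducible on }V.
\end{equation}
Let $\omega$ be the class of this representation. It reduces to the trivial class of $H$, and taking determinants shows that its order divides $r$.

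Fix $\alpha\in H^2(H,\C^*)$. Letting $v$ run over representatives of the nonzero orbits in $V$, put
$$B=\bigoplus_vM_{[H:H_v]}(\C^\alpha H_v),\qquad A_n=\C^\alpha H\oplus\bigoplus_{j=0}^{n-1}M_{r^j}(B).$$
Then $\dim B=(r^2-1)|H|$, and so $\dim A_n=r^{2n}|H|$.

\begin{proposition}\label{chain}
Assume \eqref{weil}. For every $n\geq0$, the algebra $A_n$ is similar to a twisted group algebra of a $2$-extension of $H$.
\end{proposition}
\begin{proof}
We construct $2$-extensions $P_n$ of $H$ and classes $f_n,\beta_n\in H^2(P_n,\C^*)$ such that
$$\C^{f_n}P_n\sim A_n,\qquad\beta_n\red\alpha,\qquad(f_n\beta_n^{-1})^2=1.$$
Begin with $P_0=H$ and $f_0=\beta_0=\alpha$. Given the data for $n$, let $G'=V\rtimes P_n$ act on $\Omega'=\F_2\times V$ by
$$(v,g)(\epsilon,z)=(\epsilon,gz+\epsilon v).$$
The hyperplane $\epsilon=1$ is one orbit, and the orbits in the hyperplane $\epsilon=0$ are those of $H$ in $V$. Define a family by the following table.
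$$\begin{array}{c|c|c}
\text{point}&\text{stabilizer}&\text{fibre}\\ \hline
(1,0)&P_n&\beta_n\\
(0,0)&V\rtimes P_n&\omega f_n\\
(0,v),\ v\neq0&V\rtimes(P_n)_v&\omega\beta_n
\end{array}$$
This is the product of the constant family $\beta_n$ and a family of $2$-power order. By Theorem \ref{allfamilies} it is linearizable.

Apply Lemma \ref{push} to $\epsilon:\Omega'\to\F_2$, with $G=P_n$ acting trivially on $\F_2$. We obtain a $2$-extension $P_{n+1}$ of $P_n$ and an affine family on $\F_2$. Let $f_{n+1}$ and $\beta_{n+1}$ be its fibres at $0$ and $1$ respectively. Their quotient has order at most $2$ by \eqref{pencil}. Since $V$ is simply transitive on the hyperplane $\epsilon=1$, Lemma \ref{push}(2) gives $\beta_{n+1}\red\beta_n$, and hence $\beta_{n+1}\red\alpha$.

Write $|P_n|=s^2|H|$. By Lemma \ref{push}(1) and Lemma \ref{reduction},
$$\C^{f_{n+1}}P_{n+1}\cong M_{tr}\bigl(\C^{f_n}P_n\oplus M_s(B)\bigr)$$
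for some $t$. Comparing dimensions, we see that the degrees of $\C^{f_n}P_n$ are those of $A_n$ multiplied by $s/r^n$. The algebra above is therefore similar to $A_n\oplus M_{r^n}(B)=A_{n+1}$.
\end{proof}

\subsection{Proof of Theorem C}\label{proofC}
Let $H=\mathrm{SL}_2(4)$, which is isomorphic to the alternating group of degree $5$, and let $V=\F_4^2$ be its natural module. We first verify \eqref{weil}, with $r=4$.

The non-degenerate alternating bicharacter $(-1)^{\mathrm{Tr}\det(v,v')}$ determines an $H$-invariant non-degenerate class of $V$. Its unique irreducible projective representation embeds $V$ as a self-centralizing subgroup of $\mathrm{PGL}_4(\C)$. By uniqueness, the action of each element of $H$ on $V$ is induced by a conjugation in $\mathrm{PGL}_4(\C)$. We thus obtain an extension
$$1\to V\to K\to H\to1,\qquad K<\mathrm{PGL}_4(\C),$$
and we need to show that it splits. Use the presentation
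$$H=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle.$$
Since $V$ is a free $\F_2\langle a\rangle$-module, $a$ lifts to an involution $\tilde a\in K$. Let $\tilde b$ be any lift of $b$. The elements $\tilde b^3$ and $(\tilde a\tilde b)^5$ of $V$ are fixed by $b$ and $ab$ respectively. Elements of order $3$ or $5$ in $\mathrm{SL}_2(4)$ fix no nonzero vector, so both are trivial. Hence $\langle\tilde a,\tilde b\rangle$ is a complement, and \eqref{weil} holds.

Let $\alpha$ be the class of the double cover $\mathrm{SL}_2(5)$ of $H$. The degrees of $\C^\alpha H$ are $2,2,4,6$. The group $H$ is transitive on the $15$ nonzero vectors of $V$, and a stabilizer is a Sylow $2$-subgroup. Its preimage in $\mathrm{SL}_2(5)$ is a quaternion group of order $8$, so $\alpha$ is non-degenerate on it. Thus $B=M_{30}(\C)$, and the degrees of $A_n$ are
$$2,\ 2,\ 4,\ 6\quad\text{and}\quad30\cdot4^j\quad(0\leq j<n).$$
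These are $2d_1,\dots,2d_{n+4}$. Proposition \ref{chain} now proves the first assertion for all $k\geq4$, the common factor $t$ being an integer because $d_1=1$. For $k=2$ and $k=3$ take the group algebras of $C_2$ and $S_3$.

For the solvable examples let $V=\F_2^2$, let $\alpha=1$, and let $H$ be either $\mathrm{SL}_2(2)\cong S_3$ or its subgroup $C_3$. Condition \eqref{weil} holds with $r=2$, since $V\rtimes S_3$ is the octahedral subgroup of $\mathrm{PGL}_2(\C)$. For $H=C_3$, the degrees of $\C H$ are $1,1,1$ and $B=M_3(\C)$. For $H=S_3$, they are $1,1,2$ and $B=M_3(\C)\oplus M_3(\C)$. The algebras $A_{n+1}$ give the two lists in the theorem, and $2$-extensions of these groups are solvable.\qed

\end{document}
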